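\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\h}{\mathbf h}
\newcommand{\m}{\mathbf m}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{No-screening theorem for point charges in odd-dimensional worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let finitely many point charges move smoothly, without collisions, and with speeds bounded away from that of light, in a flat spacetime of odd dimension $D\ge3$. Then their retarded potential is not pure gauge on any open set. For $D\ge5$, the field in an arbitrarily small region determines the number of particles, their charges, and their entire past world lines. For $D=3$, the same is proved for a single charge and for generic systems. The first statement fails in even dimensions, and also without the bound on the speeds. The second fails for every finite order of differentiability.
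\end{abstract}

\section{Introduction}

This note shows that point charges in an odd-dimensional world cannot screen one another, even in a small region and for a short time. For $D\ge5$ we prove more: the retarded field in any open set fixes the current in the whole past of that set. The number of particles and the signs of their charges are arbitrary.

Chubykalo, Espinoza, and Kosyakov \cite{CEK} claimed the opposite, namely that the retarded potential of a point charge in odd dimensions is pure gauge everywhere. That claim is false. Aharonovich and Horwitz \cite{AH} pointed out that its derivation confuses differentiation at fixed proper time with differentiation at fixed interval, and they computed the nonzero field of a uniformly moving charge. Radiation and self-force in odd dimensions have been studied in detail \cite{Galtsov}, \cite{KLS}, \cite{HTF}, \cite{GK}. These results do not decide whether suitably chosen motions can make the potential pure gauge in some region. In even dimensions they can.

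The question is also an inverse source problem. The recovery of a moving source from its field is treated in \cite{EM}, \cite{HKLZ}, \cite{AET}, \cite{LHZ}. Qiu, Xu, and Zhao \cite{QXZ} recover any finite sum of moving acoustic sources in three space dimensions from data on an enclosing surface. In those works the observation lasts long enough to receive the direct signals from the part of the trajectory to be found. Here the observation region is arbitrarily small in both space and time, and the recovered history is infinitely long. We know of no earlier result of this kind for moving point charges.

The underlying effect is related to the antilocality of fractional powers of differential operators \cite{SG}, \cite{Masuda}. Antilocality alone does not suffice, because the direct signals may cancel the tail. Two further ideas are borrowed. Locating point sources through complex null vectors and Hankel determinants is familiar from potential theory \cite{EH}. Constructing a complex curve from Cauchy integrals with vanishing moments goes back to Wermer \cite{Wermer} and to Harvey and Lawson \cite{HL}.

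The proof occupies Section 2, which ends with the precise statement. Section 3 gives counterexamples under weaker hypotheses and says what remains open for $D=3$.

\section{The Retarded Field of Point Charges in Odd-Dimensional Spacetimes}

Let $D\ge3$ be odd, the signature be $(+,-,\ldots,-)$, and the speed of light be $1$. We write $I^\pm$ for the chronological future and past. ``Analytic'' means real analytic, $c$ stands for nonzero constants, and $C$ for positive ones.

By a \emph{system} we mean finitely many nonzero real charges $e_a$ on $C^\infty$ world lines $z_a$, defined for all times, with speeds at most some $\beta<1$. No equation of motion is imposed. The world lines may cross or overlap. If they are disjoint, the system is \emph{collision-free}. The current and the retarded Green's function are
\[
j^\mu(x)=\sum_a e_a\int dz_a^\mu\,\delta^D(x-z_a),\qquad
G_{\rm ret}(x)=c\,\theta(x^0)\,(x^2)_+^{1-D/2},
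\]
with singular powers defined by analytic continuation in the exponent. Putting $R=x-z_a$, we have, off the world lines,
\begin{equation}
F(x)=c\sum_a e_a\int R\wedge dz_a\;\theta(R^0)\,(R^2)_+^{-D/2}.
\label{F}
\end{equation}
The integrand is $O(|t|^{1-D})$ at early times $t$, so the integral converges there.

The \emph{retarded point} of $x$ on a world line is its intersection with the past light cone of $x$. Any part of the world line that ends before this point contributes to (\ref{F}) a function analytic near $x$. If the world line is analytic at the retarded point, its whole contribution is analytic near $x$. Indeed, on a short last arc $R^2$ is $t_{\rm ret}(x)-t$ times a positive analytic function, and this arc can be rescaled to a fixed interval.

\paragraph{Restriction to a null line.}
Take future null vectors $k,l$ with $k\cdot l=1$. Boldface letters denote vectors orthogonal to both, and $\langle\;,\;\rangle$ is their Euclidean product, extended bilinearly to complex vectors. Let the line $x(\tau)=y+\tau k$ miss all world lines. The retarded point of $x(s)$ on the $a$th world line can be written as
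\begin{equation}
z_a(s)=x(s)-r_a\left(l+\h_a+\tfrac12|\h_a|^2k\right),
\label{z}
\end{equation}
with smooth functions $r_a(s)>0$ and $\h_a(s)$. A prime denotes $d/ds$, and we often drop the label $a$.

For $R=x(s)-z(s)$, the relation $R^2=0$ gives $R\cdot z'=R\cdot k=r$. Hence $0<dz^0/ds\le2k^0/(1-\beta)$, so that $R'=O(1)$ and $R=O(|s|)$ as $s\to-\infty$. On the other hand, $r=k\cdot(y-z)$ grows at least linearly, because $z^0(s)\le x^0(s)$ and $\beta<1$. Therefore
\begin{equation}
\h,\quad r\h',\quad 1/r,\quad r(1/r)'\qquad\text{are bounded for } s\le0 .
\label{bounds}
\end{equation}

At the displaced point $x(\tau)+\bxi$ we find
\[
R^2=2r(\tau-S),\qquad S(s,\bxi)=s+\langle\h,\bxi\rangle+\frac{|\bxi|^2}{2r},
\]
and (\ref{F}) gives, for a transverse vector $\m$,
\begin{equation}
F(k,\m)=c\sum_a e_a\int ds\;r_a^{2-D/2}\,
\big\langle\m,\h_a'+(1/r_a)'\bxi\big\rangle\,(\tau-S_a)_+^{-D/2}.
\label{line}
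\end{equation}

\paragraph{A continuation lemma.}
The parity of $D$ enters through the following fact.

\emph{Let $L\ge1$ be an integer, let $g\in C^\infty(\mathbb R)$ be $O(|s|^{L-1})$ as $s\to-\infty$, and put $f(\tau)=\int g(s)(\tau-s)_+^{-L-1/2}ds$.}

\emph{{\rm(A)} If $f$ is analytic at $0$, so is $g$.}

\emph{{\rm(B)} Suppose that $f=0$ near $0$, and that $g$ extends holomorphically to a disc about $0$ of radius greater than $\rho$. Then this extension continues to a function $T$, holomorphic in $\mathbb C\setminus(-\infty,-\rho]$ and smooth up to each side of the cut, whose boundary values obey}
\begin{equation}
T_+(s)+T_-(s)=2g(s),\qquad s<0 .
\label{jump}
\end{equation}

To prove (A), we may cut $g$ off in the region $s<-1$, since this changes $f$ by a function analytic at $0$. Let $Jg=\int g(s)(\tau-s)_+^{-1/2}ds$. Then $f=c\,\partial^LJg$, so $Jg$ is analytic at $0$. The operator $J$ preserves analyticity at $0$, as one sees by splitting the integral at a small negative $b$ and rescaling $[b,\tau]$ to $[0,1]$. Abel's formula $\pi g=\partial J(Jg)$ now gives (A).

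For (B), let the contour $\Gamma$ run from $-\infty$ to $-\rho$ below the axis, counterclockwise around $|s|=\rho$, and back to $-\infty$ above the axis. We use principal branches. Since the exponent is a half-integer,
$f(\tau)=c\int_\Gamma g(s)(s-\tau)^{-L-1/2}ds$ for small real $\tau$. Thus $\int_\Gamma g(s)s^{-L-1/2-i}ds=0$ for all integers $i\ge0$, and the Cauchy integral
\[
E(\tau)=\frac1{2\pi{\rm i}}\int_\Gamma\frac{g(s)\,s^{1/2-L}}{s-\tau}\,ds
\]
vanishes for $|\tau|<\rho$. By the Plemelj formula on the circle,
\begin{equation}
T(\tau)=-\tau^{L-1/2}E(\tau),\qquad|\tau|>\rho,
\label{T}
\end{equation}
continues $g$. On the cut the density is smooth, and $E_+-E_-=-2g(s)(s+{\rm i}0)^{1/2-L}$. The factor $\tau^{L-1/2}$ changes sign across the cut, whence (\ref{jump}).

\paragraph{Dimensions $D\ge5$: choice of the line.}
Suppose that the field of a system vanishes on a nonempty open set $U$. Let $\Sigma$ be the union of all tangent lines to the world lines and of all null lines joining two distinct points of the world lines. It is covered by countably many smooth images of two-dimensional domains. For fixed $k$, the set $\Sigma+\mathbb Rk$ therefore has measure zero. We take $y\in U$ outside it, so that the line $x(\tau)$ misses $\Sigma$. Then, for all $s$,
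\begin{equation}
\h_a(s)=\h_b(s)\iff z_a(s)=z_b(s),\qquad\text{and}\qquad \h_a'(s)\ne0 .
\label{generic}
\end{equation}
Indeed, two distinct points with the same $\h$ lie on a null line through $x(s)$. If $\h'=0$, then $z'=k-(r'/r)R$, where $r'\ne0$ because $z'$ is timelike. The tangent line would then contain the point $z-(r/r')z'=x(s-r/r')$.

Let $\mathcal O$ be the open dense set of those $s$ near which the set of pairs $(a,b)$ with $z_a(s)=z_b(s)$ does not change. Call a retarded point \emph{charged} if the charges located there have a nonzero sum. For $s\in\mathcal O$, let $N(s)$ be the number of charged retarded points of $x(s)$. Moving $y$ slightly along the line, we arrange that $0\in\mathcal O$. Put $N=N(0)$, and let $z_1,\ldots,z_N$ represent the charged points near $s=0$.

We now take $\m$ complex, with $\langle\m,\m\rangle=0$. This cone is irreducible because $D-2\ge3$. The polynomial functions on it thus form an integral domain $\mathcal R$, with a field of fractions $\mathcal K$. Define
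\begin{equation}
g_n(s)=\sum_a e_a\,r_a^{2-D/2}\langle\m,\h_a'\rangle\langle\m,\h_a\rangle^n,
\qquad n=0,1,\ldots
\label{gn}
\end{equation}
Each $g_n$ takes values in a finite-dimensional subspace of $\mathcal R$.

Apply $\langle\m,\partial_{\bxi}\rangle^n$ to (\ref{line}) at $\bxi=0$. Since $\langle\m,\partial_{\bxi}\rangle\langle\m,\bxi\rangle=0$, the result is
$\int g_n(s)(\tau-s)_+^{-D/2-n}ds=0$ for small $\tau$. By (\ref{bounds}), the lemma applies with $L=n+(D-1)/2$. In particular, all $g_n$ are analytic at $0$.

\paragraph{The charged points lie on an algebraic curve.}
For $\tau$ near $0$, put
\[
P(\tau,\zeta)=\prod_{i=1}^N\big(\zeta-\langle\m,\h_i(\tau)\rangle\big)
=\sum_{i=0}^N\gamma_i(\tau)\zeta^i,\qquad
\Delta(\tau)=\det\big(g_{n+i}(\tau)\big)_{0\le n,i<N},
\]
with $P=\Delta=1$ if $N=0$. Then
\begin{equation}
\sum_{i=0}^N\gamma_i\,g_{n+i}=0,\qquad n\ge0 .
\label{rec}
\end{equation}
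Over any field, if a sequence satisfies (\ref{rec}) with $\gamma_N=1$ and $\Delta\ne0$, then $\sum g_n\zeta^{-n-1}$ is a rational function with reduced denominator $P$. A shorter recurrence would make the columns of the determinant dependent.

By Vandermonde's formula,
\[
\Delta(0)=c\prod_i\langle\m,\h_i'\rangle\prod_{i<i'}\langle\m,\h_i-\h_{i'}\rangle^2,
\]
which is nonzero in $\mathcal R$ by (\ref{generic}). Call a point $\m$ of the cone \emph{good} if $\Delta(0)$ does not vanish there. Elements of $\mathcal R$ of a given degree are determined by their values at finitely many good points.

For good $\m$, Cramer's rule applied to (\ref{rec}) shows that the $\gamma_i$ are analytic at $0$. So are the simple roots $\langle\m,\h_i\rangle$ of $P$. So are their weights in (\ref{gn}), which solve a Vandermonde system. Hence the vectors $\h_i$ and $r_i^{2-D/2}\h_i'$, $i\le N$, are holomorphic near some disc $|\tau|\le\rho$ with $[-\rho,\rho]\subset\mathcal O$. Together with (\ref{bounds}), this gives $|g_n|\le C^{n+1}$ on $\Gamma$ for each fixed $\m$. By (\ref{T}), the continuations $T_n$ of the $g_n$ satisfy
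\begin{equation}
|T_n(\tau)|\le C_\tau\,(C|\tau|/\rho)^n,\qquad |\tau|>\rho,
\label{growth}
\end{equation}
off the cut, with $C$ independent of $\tau$ and $n$.

The determinant $\Delta$ continues holomorphically to the slit plane. For good $\m$, Cramer's rule continues the $\gamma_i$ meromorphically, and (\ref{rec}) holds with $T_n$ in place of $g_n$. Where $\Delta\ne0$, the roots of $P$ are poles of $\sum T_n\zeta^{-n-1}$, so by (\ref{growth}) they are $O(1+|\tau|)$. The poles of the $\gamma_i$ are therefore removable. Using finitely many good $\m$, we obtain $\mathcal R$-valued holomorphic functions $\gamma_i$ on the slit plane, with
\begin{equation}
|\gamma_i(\tau)|\le C(1+|\tau|)^{N}.
\label{poly}
\end{equation}

We claim that they have no jump across the cut. By Fatou's theorem, the boundary values $P_\pm(s,\zeta)$ exist for almost every $s<-\rho$. Also $\Delta_\pm(s)\ne0$ for almost every $s$, since the boundary values of a nonzero bounded holomorphic function on a half-disc vanish only on a null set. At such $s$, the series $\mathcal T_\pm=\sum T_{n\pm}(s)\zeta^{-n-1}$ are rational over $\mathcal K$, with reduced denominators $P_\pm$. Equation (\ref{jump}) reads
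\begin{equation}
\mathcal T_++\mathcal T_-=2\sum_a
\frac{e_a\,r_a^{2-D/2}\langle\m,\h_a'\rangle}{\zeta-\langle\m,\h_a\rangle}.
\label{sum}
\end{equation}
Every monic irreducible polynomial in $\mathcal K[\zeta]$ other than the $\zeta-\langle\m,\h_a\rangle$ must therefore occur in $P_+$ and $P_-$ with the same multiplicity. Complex conjugation of coefficients is an automorphism of $\mathcal K$. It interchanges $P_+$ and $P_-$, because $P$ has real coefficients for small real $\tau$. It fixes each $\zeta-\langle\m,\h_a\rangle$, so these factors have equal multiplicities too. Hence $P_+=P_-$.

By Morera's theorem and dominated convergence, the $\gamma_i$ are entire. By (\ref{poly}), they are polynomials in $\tau$. For $s\in\mathcal O$, each charged point gives a pole of (\ref{sum}) with nonzero residue, in view of (\ref{generic}). Thus
\begin{equation}
P\big(s,\langle\m,\h_a(s)\rangle\big)=0\qquad\text{if $z_a(s)$ is charged.}
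\label{root}
\end{equation}
This holds for almost all $s<-\rho$ in $\mathcal O$, and hence for all of them by continuity. On $[-\rho,\rho]$ it holds by construction.

\paragraph{Counting the charged points.}
Fix a good $\m$. The discriminant of $P$ is then a nonzero polynomial in $\tau$, and the roots are locally bounded. Given $\alpha\le0$, it follows that for $s\ne\alpha$ near $\alpha$ the roots are simple and are separated by at least a fixed power of $|s-\alpha|$.

Divide the world lines into classes according to the Taylor series of $\h_a$ at $\alpha$, and let $s\in\mathcal O\setminus\{\alpha\}$ be close to $\alpha$. Different classes occupy different points. By (\ref{generic}) and (\ref{root}), distinct charged points give distinct linear factors of $P$. Within one class the $\h_a$ differ by less than any power of $|s-\alpha|$, so a class occupies at most one charged point. It occupies exactly one if its total charge is nonzero, and none otherwise.

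Thus $N(s)$ takes a single value on $\mathcal O$ near any $\alpha\le0$. Since $\mathcal O$ is dense, $N(s)=N$ for all $s\le0$ in $\mathcal O$. The charged points then account for all $N$ roots of $P$. By (\ref{bounds}), the polynomials $\gamma_i$ are bounded on the negative axis, so they are constant. If $N>0$, the $\h_i$ are constant near $0$, contrary to (\ref{generic}).

Hence $N=0$, and the charges cancel at every retarded point for all $s\le0$ in $\mathcal O$. For any test form $\varphi$, the continuous function $\sum_a e_a\varphi_\mu(z_a)z_a'^\mu$ therefore vanishes for $s\le0$. The points $z_a(s)$, $s<0$, are exactly the points of the world lines in $I^-(y)$, so $j=0$ there. The admissible $y$ are dense in $U$, and we conclude that $j=0$ in $I^-(U)$.

\paragraph{Dimension $D=3$: a single world line.}
There are no transverse null vectors for $D=3$, and another argument is needed. Now $h$ and $\xi$ are scalars. With $w=r^{-1/2}$, the phase and the amplitude in (\ref{line}) are
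\[
S=s+h\xi+\tfrac12w^2\xi^2,\qquad \omega=h'/w+2w'\xi=w^{-1}\partial_\xi S' .
\]
By (\ref{z}), the discriminant of the quadratic $S'=1+h'\xi+ww'\xi^2$ is $-z'^2/r^2<0$. So $S'$ has a simple nonreal root $\xi_*(s)$, and $\omega(\xi_*)\ne0$.

On formal power series in $\xi$ with coefficients smooth in $s$, define
\[
\Lambda f=\sum_{i\ge0}\frac{(-\partial_s)^i}{i!}\big[(S-s)^if\big],\qquad
\mathcal G[h,w]=\Lambda\omega=\sum_{n\ge0}\mathcal G_n[h,w]\,\xi^n .
\]
Each $\mathcal G_n$ is a polynomial in $h$, $w^{\pm1}$ and their derivatives. In particular, $\mathcal G_0=h'/w$ and $\mathcal G_1=(2w-h\mathcal G_0)'$. Hence $h$ and $w$ are recovered from $\mathcal G_0$, $\mathcal G_1$ and initial values through the linear equations
\begin{equation}
b'=\mathcal G_1,\qquad h'=\tfrac12\mathcal G_0\,(b+h\mathcal G_0),\qquad
w=\tfrac12(b+h\mathcal G_0).
\label{ode}
\end{equation}

In place of (\ref{gn}), put $g_n=\sum_ae_a\mathcal G_n[h_a,w_a]$. By (\ref{bounds}), $g_n=\sum_{i\le n}\partial_s^i\phi_i$ with $\phi_i$ bounded for $s\le0$. The coefficient of $\xi^n$ in (\ref{line}) is
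\[
c\sum_{i\le n}\partial_\tau^i\int\phi_i(s)(\tau-s)_+^{-3/2}ds .
\]
Integration by parts turns this into $c\int\hat g(s)(\tau-s)_+^{-3/2-n}ds$, where $\hat g=O(|s|^n)$ is an $n$-fold primitive of $g_n$. We apply the lemma to $\hat g$ with $L=n+1$ and differentiate $n$ times. There are two consequences.

First, if the field of a single world line is analytic at $y$, then $\mathcal G_0$ and $\mathcal G_1$ are analytic at $0$. By (\ref{ode}) and (\ref{z}), the world line is analytic at the retarded point of $y$.

Second, if the field of a system vanishes near $y$, there are functions $T_n$, holomorphic in the upper half-plane and smooth up to the negative axis, such that
\begin{equation}
T_n=g_n\ \text{ near }0,\qquad \re T_n=g_n\ \text{ on }(-\infty,0).
\label{real}
\end{equation}

We also need a rigidity property. Real parts of series in $\xi$ are taken coefficientwise.

\emph{{\rm(C)} Let $(h,w)$ describe a world line. Let $H,W$ be smooth complex functions near $\alpha$ which equal $h,w$ for $s\ge\alpha$. If $\re\mathcal G[H,W]=\mathcal G[h,w]$, then $(H,W)=(h,w)$ near $\alpha$.}

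To prove it, put
\[
\sigma=(H-h)\xi+\tfrac12(W^2-w^2)\xi^2,\qquad\Omega=H'/W+2W'\xi,\qquad
\mathcal Df=(f/S')' .
\]
The binomial formula gives $\mathcal G[H,W]=\sum_i(-\partial_s)^i\Lambda(\sigma^i\Omega)/i!$. The Leibniz rule gives $\Lambda(f')=\partial_s\Lambda(S'f)$, that is, $\partial_s\Lambda=\Lambda\mathcal D$. The operator $\Lambda$ is real, and it is invertible because $\Lambda-1$ raises the order in $\xi$. The hypothesis thus becomes
\[
\re\Omega-\omega+\sum_{i\ge1}\frac{(-\mathcal D)^i}{i!}\re(\sigma^i\Omega)=0 .
\]
The operator $\mathcal Jf=S'\int_\alpha^sf$ undoes $\mathcal D$ on series that vanish at $\alpha$. Let $\eta(s)$ be the largest modulus of the two coefficients of $\sigma$ and of their first three derivatives. Applying $\mathcal J$ once, and then again, we get
\begin{align*}
\mathcal J(\re\Omega-\omega)-\re(\sigma\Omega)&=O(\eta^2),\\
\mathcal J\big[\mathcal J(\re\Omega-\omega)-\re(\sigma\Omega)\big]
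+\tfrac12\re(\sigma^2\Omega)&=O(\eta^3).
\end{align*}
The left sides are polynomials in $\xi$ of degrees at most $3$ and $5$, and the estimates refer to their coefficients. Since $\sigma^i$ is divisible by $\xi^i$, only terms with $i\le5$ contribute, and these contain at most three derivatives of $\sigma$.

Evaluate both polynomials at $\xi_*$, where the terms containing $\mathcal J$ vanish. Write $\sigma=\sigma_1+{\rm i}\sigma_2$ with real polynomials $\sigma_1,\sigma_2$. Since $\Omega=\omega+O(\eta)$ and $\omega(\xi_*)\ne0$,
\[
\sigma_1(\xi_*)=O(\eta^2),\qquad\sigma_1(\xi_*)^2-\sigma_2(\xi_*)^2=O(\eta^3).
\]
The numbers $\xi_*$ and $\xi_*^2$ are linearly independent over $\mathbb R$, uniformly near $\alpha$. So the coefficients of $\sigma$ are $O(\eta^{3/2})$.

Extend $\sigma$ by zero to the right, and let $\varepsilon(s)$ be the supremum of the moduli of its coefficients on $[s,\infty)$. The Landau--Kolmogorov inequality on a half-line states that $\|f^{(i)}\|_\infty\le C\|f\|_\infty^{1-i/12}\|f^{(12)}\|_\infty^{i/12}$ for $0\le i\le12$. It gives $\eta\le C\varepsilon^{3/4}$, whence $\varepsilon\le C\varepsilon^{9/8}$. Since $\varepsilon(s)\to0$ as $s\to\alpha$, we have $\varepsilon=0$ near $\alpha$. This proves (C).

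\paragraph{Dimension $D=3$: continuation into the past.}
Call a world line \emph{mixed} if it is analytic on some arc but not everywhere. Consider two collision-free systems whose fields agree on $U$, and suppose that the first has at most one mixed world line. Reverse the charges of the second and merge the two, so that $F=0$ on $U$.

Choose $y\in U$ off the world lines and off the null lines joining distinct points of them. Require also that the pattern of coincidences among the retarded points be constant near $y$. Such $y$ are dense in $U$. Each retarded point of $y$ then lies either on a single world line or on two which coincide near it. If the point is not charged, we call these two a \emph{neutral pair}.

The world lines are analytic at the charged points. To see this, we use three standard facts on the analytic wave front set $WF_A$ \cite[Sections 8.4, 8.5]{Hormander}:
\begin{itemize}
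\item a distribution is analytic at a point if and only if $WF_A$ is empty over it;
\item away from the vertex, $WF_A(G_{\rm ret})$ is conormal to the light cone;
\item if $u$ has compact support and $(x,\kappa)\in WF_A(G_{\rm ret}*u)$, then $(x-z,\kappa)\in WF_A(G_{\rm ret})$ for some $z\in\operatorname{supp}u$.
\end{itemize}
Over $y$, the field of the world lines through a retarded point $z$ thus has $WF_A$ along $y-z$. These directions are distinct and the fields sum to zero, so each field is analytic at $y$. For a charged point, this field is a nonzero multiple of the field of one world line plus an analytic tail. The first consequence above now gives the assertion.

Starting from the retarded points of $y$, follow each neutral pair into the past until its members part, if they ever do. Call that event a \emph{fork}. Follow every other world line back to the latest point at which it is not analytic, if there is one, and call that event its \emph{break}. No third world line passes through a fork. A break is \emph{double} if it is the break of two world lines, necessarily one from each system. A world line with a break is mixed, so there is at most one double break $p_0$. Put
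\[
V=I^-(y)\cap\bigcap_pI^+(p),
\]
where $p$ runs over all forks and breaks. Put $V_0=I^-(y)\cap I^+(p_0)$ if $p_0$ exists, and $V_0=I^-(y)$ otherwise.

The set $V$ is open and convex and meets $U$. It stays connected when the world lines are removed. At the retarded points of any $x\in V$, each world line is analytic or is cancelled by its partner. Hence $F$ is analytic in $V$ off the world lines, and so it vanishes there.

We claim that $V=V_0$. Otherwise $\partial V\cap V_0$ is a nonempty two-dimensional surface. Two distinct light cones meet in at most a curve. So this surface contains a point $x_0$, off the world lines, which lies on the future cone of exactly one fork or break $p$, and $p$ is not a double break. Take a null line through $x_0$ that misses the world lines. It enters $V$ at $x_0$. Parametrize it so that $x(\alpha)=x_0$, with $\alpha<0$, and $x(\tau)\in V$ for $\alpha<\tau\le0$.

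Apply (\ref{real}) to this line. The $g_n$ are analytic on $(\alpha,0]$, so $T_n=g_n$ there. Near $\alpha$, the world lines that do not have $p$ as their fork or break make an analytic total contribution to $g_n$. Subtract it from $T_n$. We obtain functions $\tilde T_n$, holomorphic in an upper half-disc about $\alpha$ and smooth up to its diameter.

Suppose that $p$ is the fork of $(h,w)$ and $(H,W)$. Then $\tilde T_n$ vanishes on the right half of the diameter, and hence identically. By (\ref{real}), $\mathcal G[H,W]=\mathcal G[h,w]$ near $\alpha$. By (C), the pair coincides on both sides of $p$, a contradiction.

Suppose instead that $p$ is the break of a world line $(h,w)$ with charge $e$. Solve (\ref{ode}) in the half-disc, with $\tilde T_0/e$, $\tilde T_1/e$ in place of $\mathcal G_0$, $\mathcal G_1$, and with the initial values of this world line at $\alpha$. The solution $(H,W)$ is holomorphic, smooth up to the diameter, and equal to $(h,w)$ on its right half. Shrink the half-disc so that $W\ne0$. Then $e\,\mathcal G_n[H,W]=\tilde T_n$ on the right half of the diameter, and hence throughout. By (\ref{real}), $\re\mathcal G[H,W]=\mathcal G[h,w]$ on the diameter. By (C), $H$ and $W$ have the real boundary values $h$ and $w$ on both sides of $\alpha$. Schwarz reflection makes the world line analytic at $p$, again a contradiction.

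So $V=V_0$. If $y$ had a charged retarded point, $V$ would contain an arc of nonzero net charge leading up to such a point. Indeed, when $p_0$ exists we take a world line with that break, and otherwise $V$ is all of $I^-(y)$. Gauss' law forbids this, since $F=0$ around the arc. There are thus no charged points and no breaks. Then $V=I^-(y)$, which excludes forks too. The world lines cancel in pairs throughout $I^-(y)$, and so $j=0$ in $I^-(U)$.

\medskip
Two systems can be merged in the same way when $D\ge5$. We have therefore proved the following.

\medskip\noindent
\textbf{Theorem.} \emph{Let $D$ be odd, and let the retarded fields of two systems of point charges agree on a nonempty open set $U$.}

\emph{{\rm(i)} If $D\ge5$, their currents agree in $I^-(U)$.}

\emph{{\rm(ii)} If $D=3$, the same holds provided that both systems are collision-free and one of them has at most one mixed world line.}

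\emph{In particular, taking one system to be empty, the retarded potential of a nonempty collision-free system is not pure gauge on any nonempty open set, in any odd dimension $D\ge3$.}

\medskip
Every world line enters $I^-(U)$. For collision-free systems, equal currents therefore mean the same number of particles, the same charges, and the same world lines in $I^-(U)$. Part (ii) covers any single charge. It also covers any number of charges on disjoint nowhere analytic world lines, and nowhere analytic motions are generic among smooth ones in the sense of Baire.

\section{Discussion and Outlook}

One might suspect that the theorem merely restates the failure of Huygens' principle, since the tail depends on the whole past. But the tail can be cancelled exactly, as two examples show.

The first is a pair of equal charges on the world lines
\[
z_\pm(\chi)=(\sinh\chi,\pm\cosh\chi,0,\ldots,0).
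\]
For $D=4$, the mirror symmetry of the field in hyperbolic motion is classical \cite{Boulware}. In any dimension $D\ge3$, odd or even, $G_{\rm ret}=\theta(x^0)\Phi(x^2)$, where $\Phi$ vanishes on the negative axis and tends to zero at $+\infty$. At a point with $x^1=0$ and $x^0>0$, both world lines give $R^2=x^2-1-2x^0\sinh\chi$, and $R^0>0$ wherever $R^2\ge0$. The two forms $R\wedge dz_\pm$ add up to $2x\wedge\hat e_0\,d\sinh\chi$, where $\hat e_0$ is the unit time vector. The total field is therefore proportional to $\int_{-\infty}^\infty\Phi'=0$. By boost invariance, it vanishes in the whole wedge $x^0>|x^1|$.

So the bound $\beta<1$ cannot be dropped. In even dimensions only the retarded points matter, and the distant parts of the hyperbolas can be smoothly replaced by uniform motions. Thus, for every even $D\ge4$, there is a collision-free system of two charges whose field vanishes on an open set.

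The second example shows that $C^\infty$ cannot be replaced by $C^K$ in (i), however large the integer $K\ge1$ is. Let $y=(1,0,\ldots,0)$, let $z$ range over the $(z^0,z^1)$ plane, and put
\[
Q(z)=\prod_{b=1}^{K+1}(z\cdot z+b^2).
\]
The hyperbolas $Q=0$ cross the past light cone of $y$ transversally at the $2K+2$ points $z^0=(1-b^2)/2$, $z^1=\pm(1+b^2)/2$. These are all the complex solutions of $Q=(y-z)^2=0$. Near these points, define two families of $2K+2$ unit charges by
\begin{equation}
Q(z)=\pm\big[-(y-z)^2\big]_+^{K+1/2},
\label{example}
\end{equation}
with one sign for each family. The arcs are timelike and of class $C^K$. The two families coincide before the crossings and differ after them. Extend the arcs, identically in the past, so that each family is collision-free and at rest at early and late times.

We claim that the two fields agree at all $x\in I^+(y)$ close to $y$, in every odd dimension. The argument is a residue computation in the manner of Abel's theorem. Consider the complex curve
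\[
\lambda^2=-(y-z)^2,\qquad Q(z)=\lambda^{2K+1}.
\]
On it $|z\cdot z|\le C(1+|\lambda|^2)$. Since $2z^0=1+z\cdot z+\lambda^2$ and $(z^1)^2=(z^0)^2-z\cdot z$, both coordinates obey the same bound. For small $\delta$, the part $|\lambda|\le\delta$ therefore consists of $2K+2$ discs with coordinate $\lambda$. Their positive and negative real radii are the future parts of the arcs (\ref{example}).

Outside the discs, $R^2/(y-z)^2\to1$ uniformly as $x\to y$. So $\psi=\lambda\,[R^2/(y-z)^2]^{1/2}$ is a single-valued, nonvanishing square root of $-R^2$ there. Put $\Theta=\psi^{-D}R\wedge dz$. We have $R\wedge dz=x\wedge dz-z\wedge dz$, with
\[
dz^\mu=z^\mu\,d\log z^\mu\quad(\mu=0,1),\qquad
z^0dz^1-z^1dz^0=\tfrac12(z\cdot z)\,d\log\frac{z^0+z^1}{z^0-z^1}.
\]
At each point at infinity of the compact normalized curve, $\Theta$ is thus a sum of forms with at most simple poles, multiplied by functions of order $|\lambda|^{2-D}$. It is therefore holomorphic there. By Stokes' theorem, its integrals over the circles $|\lambda|=\delta$ sum to zero.

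In each disc, $R^2$ is close to $-\lambda^2$ and is positive at $\lambda=0$. It has exactly two zeros $\lambda_-<0<\lambda_+$, which are the retarded points of $x$ in the two families. Collapsing the circle onto $[\lambda_-,\lambda_+]$ gives the finite part of $c\int_{\lambda_-}^{\lambda_+}(R^2)^{-D/2}R\wedge dz$, with the same $c$ for all discs. By (\ref{F}), the sum of these integrals is proportional to the difference of the two fields. So the fields agree on an open set, although the currents differ in its past.

We finally note the limits of the result. For $D=3$, we have not proved uniqueness when collisions occur or when both systems have two or more mixed world lines. The missing step is a version of the local argument for several world lines that lose analyticity at the same event. The theorem gives no stability estimate, and its proof relies on analytic continuation, so it does not provide a practical reconstruction from noisy data. Nor have we treated the Chern--Simons term considered in \cite{CEK}, which makes the field massive and changes the kernel in (\ref{line}).

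\begin{thebibliography}{99}
\bibitem{CEK} A. E. Chubykalo, A. Espinoza, and B. P. Kosyakov, No-go theorem for the classical Maxwell--Lorentz electrodynamics in odd-dimensional worlds, hep-th/0208170.
\bibitem{AH} I. Aharonovich and L. P. Horwitz, On a no-go theorem for classical Maxwell--Lorentz electrodynamics in odd-dimensional worlds, arXiv:1203.2375.
\bibitem{Galtsov} D. V. Gal'tsov, Radiation reaction in various dimensions, Phys. Rev. D {\bf 66} (2002) 025016.
\bibitem{KLS} P. O. Kazinski, S. L. Lyakhovich, and A. A. Sharapov, Radiation reaction and renormalization in classical electrodynamics of a point particle in any dimension, Phys. Rev. D {\bf 66} (2002) 025017.
\bibitem{HTF} A. I. Harte, P. Taylor, and \'E. \'E. Flanagan, Foundations of the self-force problem in arbitrary dimensions, arXiv:1804.03702.
\bibitem{GK} D. V. Gal'tsov and M. Khlopunov, Synchrotron radiation in odd dimensions, arXiv:2003.00261.
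\bibitem{EM} V. Ya. Epp and T. G. Mitrofanova, Inverse problem for the retarded field of an arbitrary moving charge, physics/0511107.
\bibitem{HKLZ} G. Hu, Y. Kian, P. Li, and Y. Zhao, Inverse moving source problems in electrodynamics, Inverse Problems {\bf 35} (2019) 075001.
\bibitem{AET} H. Al Jebawy, A. El Badia, and F. Triki, Inverse moving point source problem for the wave equation, Inverse Problems {\bf 38} (2022) 125003.
\bibitem{LHZ} M. Li, G. Hu, and Y. Zhao, An inverse moving point source problem in electromagnetics, arXiv:2507.14440.
\bibitem{QXZ} D. Qiu, X. Xu, and Y. Zhao, An inverse moving point source problem in inhomogeneous acoustic media: uniqueness, stability and reconstruction, arXiv:2610.36830.
\bibitem{SG} I. E. Segal and R. W. Goodman, Anti-locality of certain Lorentz-invariant operators, J. Math. Mech. {\bf 14} (1965) 629.
\bibitem{Masuda} K. Masuda, Anti-locality of the one-half power of elliptic differential operators, Publ. RIMS Kyoto Univ. {\bf 8} (1972/73) 207.
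\bibitem{EH} A. El Badia and T. Ha-Duong, An inverse source problem in potential analysis, Inverse Problems {\bf 16} (2000) 651.
\bibitem{Wermer} J. Wermer, The hull of a curve in $\mathbb C^n$, Ann. of Math. {\bf 68} (1958) 550.
\bibitem{HL} F. R. Harvey and H. B. Lawson, On boundaries of complex analytic varieties, I, Ann. of Math. {\bf 102} (1975) 223.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{Boulware} D. G. Boulware, Radiation from a uniformly accelerated charge, Ann. Phys. (N.Y.) {\bf 124} (1980) 169.
\end{thebibliography}
\end{document}
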